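\documentclass[11pt,a4paper,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Hn}{\mathcal{H}_n}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\xsat}{\overline{X}^{S}_{\tau}}
\newcommand{\xhor}{\overline{X}^{\mathrm{hor}}_{d}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thrm]{Definition}
\newtheorem{rem}[thrm]{Remark}
\newtheorem{ex}[thrm]{Example}
\numberwithin{equation}{section}

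\begin{document}

\title{Satake Compactifications, Horofunctions and the Order on Hermitian Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haettel, Schilling, Walsh and Wienhard showed that every generalized Satake compactification of a symmetric space is the horofunction compactification of a polyhedral Finsler metric. We give a short proof, which uses only the Cartan decomposition and the order on Hermitian matrices, and which provides formulas for the isomorphism and its inverse.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A symmetric space $X=G/K$ of non-compact type admits many compactifications, which are surveyed in \cite{BJ,GJT}. This article compares two of them, one metric and one linear.

The first starts from a $G$-invariant Finsler distance $d$, possibly asymmetric, and the base point $p_0=eK$. One represents $z\in X$ by the function $d(\cdot,z)-d(p_0,z)$. The closure of the set of these functions is the horofunction compactification $\xhor$.

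The second starts from a faithful representation $\tau\colon G\to\PSL(n,\CC)$. One represents $z=gK$ by the positive definite matrix $P_z=\tau(g)\tau(g)^*$. The closure of the set of these matrices in the projective space of Hermitian matrices is the generalized Satake compactification $\xsat$. It is due to Satake \cite{Sat} for irreducible $\tau$, and to Guichard, Kassel and Wienhard \cite{GKW} in general.

We give a new proof of the following theorem of Haettel, Schilling, Walsh and Wienhard \cite[Theorems 1.1 and 5.5]{HSWW}.

\begin{thrm}\label{thm:main}
Let $X=G/K$ be a symmetric space of non-compact type, and let $\tau\colon G\to\PSL(n,\CC)$ be a faithful projective representation, not necessarily irreducible. Let $D$ be the convex hull of its weights on a Cartan subspace $\fa$, and let $d$ be the polyhedral $G$-invariant Finsler metric whose unit ball in $\fa$ is the polytope dual to $-D$. Then the identity of $X$ extends to a $G$-equivariant homeomorphism $\xsat\to\xhor$.
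\end{thrm}

\begin{rem}
Particular Satake compactifications were obtained from horofunctions by Friedland and Freitas \cite{FF}, and the maximal one by Kapovich and Leeb \cite{KL}. The general proof in \cite{HSWW} first determines the closure of a flat. It uses a convexity lemma for almost geodesics, Chabauty limits of conjugates of $K$, generalized horocyclic decompositions and an induction on sets of simple roots. It then appeals to two identifications of a compactified flat with a polytope. See also Schilling's thesis \cite{Sch}. More recently, Davalo and Riestenberg \cite{DR} have used these metrics and compactifications to study Dirichlet domains, and Davalo, Riestenberg and Wienhard \cite{DRW} have described the $G$-orbits of horofunctions for polyhedral metrics.

The work closest to ours in method is Walsh's study of the reverse Funk metric \cite[Section~2]{Wal08}. We take from it the function $M$ and the form of the horofunctions below. Walsh shows that the reverse Funk horofunctions of an entire cone correspond to its boundary rays, and he tells them apart by evaluating them along line segments. In general these segments do not stay in the image of $X$, and the restriction to $X$ loses information (Example~\ref{ex:double}). Our contribution is the observation that the Cartan decomposition supplies a substitute for the segments inside $X$.
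\end{rem}

The proof runs as follows. For a positive semidefinite matrix $Q\neq0$ and a positive definite matrix $P$, let $M(Q/P)$ be the least $\lambda$ with $Q\le\lambda P$. The metric of Theorem~\ref{thm:main} is $d(x,z)=\frac12\log M(P_z/P_x)$. This expression still makes sense when $P_z$ degenerates, so a point $Q$ of $\xsat$, scaled to have norm one, defines a function
\[
 h_Q(x)=\tfrac12\log M(Q/P_x).
\]
This gives a continuous surjection $\xsat\to\xhor$, and the only issue is injectivity. The matrices $e^{2h_Q(x)}P_x$ are upper bounds for $Q$. The key step (Lemma~\ref{lem:approx}) is that they come arbitrarily close to $Q$, so that $h_Q$ determines $Q$.

The closure of a flat plays no role in this argument. However, the same idea of comparing upper bounds gives a short proof of the other theorem announced in \cite{HSWW}, their Theorem~1.3.

\begin{thrm}\label{thm:flat}
Let $d$ be any polyhedral $G$-invariant Finsler metric on $X$, and let $F$ be a maximal flat. Restriction of functions to $F$ is a homeomorphism from the closure of $F$ in $\xhor$ onto the horofunction compactification of $F$ for the induced metric.
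\end{thrm}

Section~4 of \cite{HSWW} also considers flats for certain non-polyhedral norms, which we do not discuss.

In Section~\ref{sec:finsler} we compute the Finsler distance attached to $\tau$, and in Section~\ref{sec:horo} we introduce the functions $h_Q$. Section~\ref{sec:satake} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:flat}, which is not needed for it, proves Theorem~\ref{thm:flat}.

\section{The Finsler metric of a representation}\label{sec:finsler}

In this section we fix notation and express the distance of Theorem~\ref{thm:main} in terms of matrices.

\subsection{Structure theory}

Let $G$ be a real semisimple Lie group with finitely many components, whose identity component has finite center. Let $K$ be a maximal compact subgroup, $\vartheta$ the Cartan involution and $\fg=\fk\oplus\fp$ the associated decomposition. Choose a maximal abelian subspace $\fa\subseteq\fp$ and put $A=\exp\fa$. We identify $\fp$ with the tangent space of $X=G/K$ at $p_0=eK$. For Theorem~\ref{thm:main} we need only the Cartan decomposition \cite[Chapters V and VI]{Hel}:
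\begin{equation}\label{eq:cartan}
 X=\exp(\fp)\,p_0,\qquad \fp=\Ad(K)\fa,\qquad\text{and hence}\qquad X=KA\,p_0 .
\end{equation}

Let $\tau\colon G\to\PSL(n,\CC)$ be faithful. As usual in the construction of Satake compactifications, the Hermitian product on $\CC^n$ is chosen so that $\tau(\vartheta g)=(\tau(g)^*)^{-1}$. Then $\tau(K)\subseteq\PSU(n)$, and the differential $\tau_*$ maps $\fp$ injectively to traceless Hermitian matrices. The matrices in $\tau_*\fa$ commute, so after a unitary change of basis
\[
 \tau_*H=\diag\bigl(\mu_1(H),\dots,\mu_n(H)\bigr)\qquad(H\in\fa).
\]
The forms $\mu_j\in\fa^*$ are the \emph{weights} of $\tau$, and $D=\conv(\mu_1,\dots,\mu_n)$.

A lift of $\tau(g)$ to $\SL(n,\CC)$ is unique up to a root of unity. Therefore
\[
 g\cdot Q=\tau(g)\,Q\,\tau(g)^*
\]
is a well-defined linear action of $G$ on the space $\Hn$ of Hermitian matrices, and $K$ fixes the identity matrix $I$. For $x=gp_0$ we put $P_x=g\cdot I$. Thus $P_{gx}=g\cdot P_x$, and $P_{\exp(Y)p_0}=e^{2\tau_*Y}$ for $Y\in\fp$.

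\subsection{The order on Hermitian matrices}

We write $Q\le P$ if $\langle Qv,v\rangle\le\langle Pv,v\rangle$ for all $v\in\CC^n$. The action of $G$ preserves this order. The operator norm is denoted by $\|\cdot\|$.

\begin{defi}
For $P$ positive definite and $Q\ne0$ positive semidefinite, set
\[
 M(Q/P)=\min\{\lambda>0 : Q\le\lambda P\}=\bigl\|P^{-1/2}QP^{-1/2}\bigr\| .
\]
\end{defi}

The second expression shows that $M$ is positive and jointly continuous. The first shows that, for $g\in G$ and $s,t>0$,
\begin{equation}\label{eq:M}
 M(g\cdot Q\,/\,g\cdot P)=M(Q/P),\qquad M(sQ/tP)=\tfrac{s}{t}\,M(Q/P).
\end{equation}

\subsection{Finsler geometry}

A $G$-invariant Finsler metric on $X$ is obtained by translating an $\Ad(K)$-invariant, possibly asymmetric, norm on $\fp$. By \eqref{eq:cartan} it is determined by its unit ball in $\fa$, and it is called \emph{polyhedral} if this ball is a polytope. The distance $d(x,z)$ is the infimum of the lengths of piecewise $C^1$ paths from $x$ to $z$.

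For $Y\in\fp$, let $\nu(Y)$ be the largest eigenvalue of $\tau_*Y$. The function $\nu$ is sublinear and $\Ad(K)$-invariant. It is positive for $Y\neq0$, because $\tau_*Y$ is then a non-zero traceless Hermitian matrix. So $\nu$ defines a $G$-invariant Finsler metric. Its unit ball in $\fa$ is
\[
 \{H : \mu_j(H)\le1\text{ for all }j\}=\{H : y(H)\ge-1\text{ for all }y\in-D\},
\]
which is the polytope dual to $-D$ in the sign convention of \cite{HSWW}. This is therefore the metric $d$ of Theorem~\ref{thm:main}.

The next lemma says that $d(gp_0,g'p_0)=\log\|\tau(g^{-1}g')\|$. Formulas of this kind are standard, see \cite{Ben} for norms in representations and \cite{Nus} for Finsler metrics on cones. We include the proof.

\begin{lem}\label{lem:distance}
For all $x,z\in X$ we have $d(x,z)=\frac12\log M(P_z/P_x)$.
\end{lem}

\begin{proof}
Both sides are $G$-invariant, so assume that $x=p_0$ and $z=\exp(Y)p_0$ with $Y\in\fp$. The right-hand side is then $\nu(Y)$, which is the length of the path $\exp(tY)p_0$, $0\le t\le1$.

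Now let $\gamma$ be any piecewise $C^1$ path from $p_0$ to $z$, with speed $s(t)$ and length $L$. Put $P(t)=P_{\gamma(t)}$. If $\gamma(t)=gp_0$ and $\dot\gamma(t)$ is the translate by $g$ of $Z\in\fp$, then
\[
 \dot P(t)=g\cdot(2\tau_*Z)\le 2\nu(Z)\,g\cdot I=2s(t)P(t).
\]
Hence $\frac{d}{dt}\log\langle P(t)v,v\rangle\le2s(t)$ for every $v\ne0$. Integration gives $P_z\le e^{2L}I$, that is, $\frac12\log M(P_z/I)\le L$.
\end{proof}

\section{Horofunctions from semidefinite matrices}\label{sec:horo}

\subsection{The horofunction compactification}

Let $C_{p_0}(X)$ be the space of continuous functions on $X$ that vanish at $p_0$, with the metrizable topology of uniform convergence on compact sets. An invariant Finsler distance is bi-Lipschitz to the complete Riemannian one, so this is also the topology of uniform convergence on bounded sets. For $z\in X$ put
\[
 \psi_z(x)=d(x,z)-d(p_0,z).
\]

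\begin{defi}
The \emph{horofunction compactification} $\xhor$ is the closure of $\{\psi_z: z\in X\}$ in $C_{p_0}(X)$.
\end{defi}

It is compact by the Arzel\`a--Ascoli theorem. The group $G$ acts on it by $(gf)(x)=f(g^{-1}x)-f(g^{-1}p_0)$, and $g\psi_z=\psi_{gz}$.

\subsection{The function attached to a matrix}

Let $\Sn$ be the compact set of positive semidefinite matrices of norm one. The group $G$ acts on it by $Q\mapsto g\cdot Q/\|g\cdot Q\|$. For $z\in X$ put $Q_z=P_z/\|P_z\|\in\Sn$. For $Q\in\Sn$ define
\begin{equation}\label{eq:h}
 h_Q(x)=\tfrac12\log M(Q/P_x)\qquad(x\in X).
\end{equation}

\begin{lem}\label{lem:h}
The map $Q\mapsto h_Q$ from $\Sn$ to $C_{p_0}(X)$ is continuous and $G$-equivariant, and it sends $Q_z$ to $\psi_z$.
\end{lem}

\begin{proof}
We have $h_Q(p_0)=\frac12\log\|Q\|=0$. The function $(Q,x)\mapsto h_Q(x)$ is continuous, hence uniformly continuous on compact sets, and this gives continuity of the map. By \eqref{eq:M}, the function attached to $g\cdot Q/\|g\cdot Q\|$ differs by a constant from $x\mapsto h_Q(g^{-1}x)$. By \eqref{eq:M} and Lemma~\ref{lem:distance}, $h_{Q_z}$ differs by a constant from $d(\cdot,z)$. In both cases the constant is fixed by the vanishing at $p_0$.
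\end{proof}

\begin{ex}\label{ex:double}
This map need not be injective on $\Sn$. If $\tau$ is the direct sum of two copies of a representation, then every $P_x$ has the form $P\oplus P$. The matrices $I\oplus I$ and $I\oplus0$ then define the same function on $X$.
\end{ex}

\section{Realizing generalized Satake compactifications}\label{sec:satake}

In this section we show that $Q\mapsto h_Q$ is injective on the Satake compactification, and deduce Theorem~\ref{thm:main}.

\subsection{Generalized Satake compactifications}

By definition, $\xsat$ is the closure of $\{[P_z]:z\in X\}$ in $\mathbb{P}(\Hn)$. The projection $\Sn\to\mathbb{P}(\Hn)$ is continuous, injective and equivariant, and $\Sn$ is compact. So we may identify $\xsat$ with the closure of $\{Q_z:z\in X\}$ in $\Sn$.

\subsection{Approximation from above}

The matrix $M(Q/P)P$ is the smallest multiple of $P$ that dominates $Q$. By \eqref{eq:M}, it does not change when $P$ is rescaled.

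\begin{lem}[Approximation Lemma]\label{lem:approx}
For every $Q\in\xsat$ there is a sequence $(x_m)$ in $X$ such that $M(Q/P_{x_m})\,P_{x_m}\to Q$.
\end{lem}

\begin{proof}
By \eqref{eq:cartan} we can write $Q=\lim_m k_m\cdot E_m$, where $k_m\in K$ and $E_m$ is a positive multiple of $a_m\cdot I$ for some $a_m\in A$. Each $E_m$ is diagonal with positive diagonal entries. Since $K$ is compact, we may assume that $k_m\to k\in K$. Then $E_m=k_m^{-1}\cdot(k_m\cdot E_m)$ converges to $E=k^{-1}\cdot Q$. In particular $E$ is diagonal, and so
\[
 M(E/E_m)=\max_{1\le j\le n}\frac{E_{jj}}{(E_m)_{jj}} .
\]
The $j$-th quotient is $0$ if $E_{jj}=0$, and it tends to $1$ otherwise. As $E\neq0$, we obtain $M(E/E_m)\to1$.

Put $x_m=ka_mp_0$, with the limit $k$ in place of $k_m$. Then $P_{x_m}$ is a positive multiple of $k\cdot E_m$, and $Q=k\cdot E$. By \eqref{eq:M},
\[
 M(Q/P_{x_m})\,P_{x_m}=M(E/E_m)\;k\cdot E_m\longrightarrow k\cdot E=Q.\qedhere
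\]
\end{proof}

\subsection{The isomorphism}

The following statement contains Theorem~\ref{thm:main}.

\begin{thrm}\label{thm:iso}
The map $Q\mapsto h_Q$ is a $G$-equivariant homeomorphism from $\xsat$ onto $\xhor$ that extends the identity of $X$. Its inverse is given by
\begin{equation}\label{eq:inverse}
 \langle Qv,v\rangle=\inf_{x\in X}\;e^{2h_Q(x)}\langle P_xv,v\rangle\qquad(v\in\CC^n).
\end{equation}
\end{thrm}

\begin{proof}
By Lemma~\ref{lem:h}, the map is continuous and equivariant and sends $Q_z$ to $\psi_z$. The image of $\xsat$ is thus a compact set in which the $\psi_z$ are dense, so it equals $\xhor$.

Let $Q\in\xsat$. By the definition of $M$,
\[
 Q\le M(Q/P_x)\,P_x=e^{2h_Q(x)}P_x\qquad\text{for all }x\in X.
\]
By Lemma~\ref{lem:approx}, the right-hand side tends to $Q$ along some sequence in $X$. This proves \eqref{eq:inverse}. A Hermitian matrix is determined by its quadratic form, so $h_Q$ determines $Q$. The map is therefore a continuous bijection from a compact space to a Hausdorff space, and hence a homeomorphism.
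\end{proof}

\section{The closure of a flat}\label{sec:flat}

In this section $d$ is an arbitrary polyhedral $G$-invariant Finsler metric, $\nu$ is its norm on $\fp$, and we prove Theorem~\ref{thm:flat}. We may assume that $G$ is connected and that $F=Ap_0$. We identify $F$ with $\fa$ and write $\nu|_{\fa}=\max_j\ell_j$ for finitely many linear forms $\ell_j$.

\subsection{The induced metric}

We recall why $d(H,H')=\nu(H'-H)$ on $F$. Kostant's convexity theorem \cite[Theorem~8.2]{Kos} states that for $H\in\fa$ the orthogonal projection of $\Ad(K)H$ to $\fa$ is the convex hull of the Weyl group orbit of $H$. So the projection $\fp\to\fa$ does not increase $\nu$. It is the differential at $p_0$ of the retraction $r\colon X\to F$, $uap_0\mapsto ap_0$, defined by an Iwasawa decomposition $G=NAK$. Since $r(uax)=a\,r(x)$ for $u\in N$, $a\in A$ and $x\in X$, the retraction does not increase the length of any path. Distances between points of $F$ can therefore be computed in the normed space $\fa$.

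The expression for the horofunctions of a polyhedral norm in the next proof is well known, see \cite{KMN,Wal07}.

\begin{lem}\label{lem:poly}
Let $(z_m)$ be a sequence in $F$ such that $\psi_{z_m}|_F$ converges to $\eta$. Then $d(p_0,z_m)+\eta(z_m)\to0$.
\end{lem}

\begin{proof}
Put $c_{j,m}=\ell_j(z_m)-\nu(z_m)$, so that $\max_jc_{j,m}=0$ and
\[
 \psi_{z_m}(H)=\max_j\bigl(c_{j,m}-\ell_j(H)\bigr)\qquad(H\in\fa).
\]
It suffices to show that every subsequence has a further subsequence along which the conclusion holds. So we may assume that $c_{j,m}\to c_j\in[-\infty,0]$ for each $j$. The set $J$ of indices with $c_j$ finite is non-empty, and $\eta=\max_{j\in J}(c_j-\ell_j)$. Hence
\[
 \nu(z_m)+\eta(z_m)=\max_{j\in J}\,(c_j-c_{j,m})\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Restriction to the flat}

The inequality used below is the standard way of comparing a Lipschitz function with a Busemann point, see \cite{AGW}.

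\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Restriction is continuous, so it maps the closure of $\{\psi_z:z\in F\}$ in $\xhor$, which is compact, onto the horofunction compactification of $F$. It remains to prove injectivity.

Let $\xi$ and $\xi'$ be points of this closure with the same restriction $\eta$, and write $\xi=\lim\psi_{z_m}$ with $z_m\in F$. By the triangle inequality, every $\psi_w$ satisfies $\psi_w(x)\le d(x,y)+\psi_w(y)$ for all $x,y\in X$, and so does $\xi'$. Thus, for every $x\in X$,
\[
 \xi'(x)\le d(x,z_m)+\eta(z_m)=\psi_{z_m}(x)+\bigl(d(p_0,z_m)+\eta(z_m)\bigr).
\]
By Lemma~\ref{lem:poly}, the right-hand side tends to $\xi(x)$. So $\xi'\le\xi$, and by symmetry $\xi'=\xi$.
\end{proof}

\end{document}
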